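\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\CC}{\mathcal C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\SG}{\mathsf G}
\newcommand{\SN}{\mathsf N}
\newcommand{\SL}{\mathsf L}
\newcommand{\se}{\mathsf e}
\newcommand{\BS}{\mathbf S}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Reduced density matrices]{Eigenvalue estimates and asymptotics for reduced density matrices of any order}
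\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an $N$-electron atom and every $K\le N/2$, the eigenvalues of the $K$-particle density matrix are shown to satisfy $\lambda_k=(A^{8/3}+o(1))k^{-8/3}(\log k)^{8(K-1)/3}$ with an explicit $A\ge0$. For $K=1$ we weaken the known decay hypothesis and, for exponentially decaying eigenfunctions, obtain a power-saving remainder. For antisymmetric eigenfunctions we prove the upper bound with $10/3$ in place of $8/3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $Z>0$. The atomic Hamiltonian
\[
H=-\Delta+V,\qquad V=-\sum_{m=1}^N\frac Z{|x_m|}+\sum_{1\le m<n\le N}\frac1{|x_m-x_n|},\qquad x_m\in\R^3,
\]
is self-adjoint on the Sobolev space $H^2(\R^{3N})$. Let $\psi$ be an eigenfunction with eigenvalue $E$. It is continuous by \cite{Kato}, and no symmetry is assumed unless stated. Divide the electrons into two groups, $\bx=(x_1,\dots,x_K)$ and $\by=(y_1,\dots,y_M)=(x_{K+1},\dots,x_N)$, where $M=N-K$. The \emph{$K$-particle density matrix} is
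\[
\gamma(\bx,\bx')=\int_{\R^{3M}}\overline{\psi(\bx,\by)}\,\psi(\bx',\by)\,d\by .
\]
We study the eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$ of the operator with this kernel. Interchanging the groups does not affect the non-zero eigenvalues, so we assume throughout that $1\le K\le M$.

For $K=1$, Sobolev \cite{S1} proved that $\lambda_k\lesssim k^{-8/3}$ under the condition
\begin{equation}\label{exp}
|\psi(\bx,\by)|\lesssim e^{-\varkappa(|\bx|+|\by|)},\qquad\varkappa>0,
\end{equation}
which holds whenever $E$ is not a threshold \cite{FH}. In \cite{S2} he found the limit of $k^{8/3}\lambda_k$. Later, Sobolev \cite{S3} (for the bound) and Fournais and Sobolev \cite{FS} (for the limit) replaced \eqref{exp} by a summability condition on the one-particle density. They also showed that the exponent becomes $10/3$ for antisymmetric $\psi$. For $K\ge2$ the best result we know of is Hearnshaw's bound $\lambda_k\lesssim k^{-1-7/(3K)}$ under \eqref{exp}, see \cite{H}. He did not expect it to be optimal.

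We determine the exact order and the constant for all $K$. Our hypothesis is the finiteness of
\[
D(\psi)=\inf_{\psi=\psi'+\psi''}\Big(\sum_{\CC}\|\psi'\|_{L^2(\CC\times\R^{3M})}^{3/4}+\sum_{\CC'}\|\psi''\|_{L^2(\R^{3K}\times\CC')}^{3/4}\Big),
\]
where $\CC\subset\R^{3K}$ and $\CC'\subset\R^{3M}$ run over the unit lattice cubes. Thus decay is needed only when \emph{both} $|\bx|$ and $|\by|$ are large.

The constant depends on the values of $\psi$ where $K$ pairs of electrons coalesce at once. Let $X=(X_1,\dots,X_K)\in\R^{3K}$, let $\pi$ be a permutation of $\{1,\dots,K\}$, and let $\mu:\{1,\dots,K\}\to\{1,\dots,M\}$ be injective. For a function $u(\bx,\by)$, let $u_{\pi,\mu}(X,\by')$ be its value at $x_{\pi(l)}=y_{\mu(l)}=X_l$, $l=1,\dots,K$, where $\by'$ lists the remaining $y$-variables in their natural order. Define a non-negative $K!\times K!$ matrix $B_u(X)$ and a number $I(u)$ by
\[
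B_u(X)_{\pi\pi'}=\sum_\mu\int\overline{u_{\pi,\mu}(X,\by')}\,u_{\pi',\mu}(X,\by')\,d\by',\qquad
I(u)=\int_{\R^{3K}}\tr B_u(X)^{3/8}dX .
\]
There is no $\by'$-integration if $M=K$. Put $c_0=\frac23(2\pi)^{-5/4}$.

\begin{thm}\label{thm:main}
Suppose that $D(\psi)<\infty$. Then
\begin{equation}\label{bound}
\lambda_k\le C\Big(D(\psi)\,\frac{\log^{K-1}(k+1)}{k}\Big)^{8/3},\qquad k=1,2,\dots,
\end{equation}
with $C$ depending only on $N,Z,E$. Moreover, $I(\psi)<\infty$ and
\begin{equation}\label{asymp}
\lim_{k\to\infty}\frac{k\,\lambda_k^{3/8}}{\log^{K-1}k}=A:=\frac{c_0^K}{K!\,(K-1)!}\,I(\psi).
\end{equation}
\end{thm}

\begin{thm}\label{thm:rem}
If $K=1$ and \eqref{exp} holds, then $k\lambda_k^{3/8}=A+O(k^{-\sigma})$ with some $\sigma>0$.
\end{thm}

\begin{thm}\label{thm:anti}
Suppose that \eqref{exp} holds and that $\psi$ changes sign under every exchange $x_i\leftrightarrow y_j$. Then $\lambda_k\lesssim\big(k^{-1}\log^{K-1}(k+1)\big)^{10/3}$.
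\end{thm}

Let $E_n$ be the bottom of the spectrum of the Hamiltonian with $n$ electrons and the same $Z$, and let $E_0=0$.

\begin{prop}\label{prop:decay}
If $E<E_{N-2}$, then $D(\psi)<\infty$, even when $E$ is a threshold.
\end{prop}

\begin{remark}
\begin{enumerate}
\item We have $A>0$ unless all the functions $\psi_{\pi,\mu}$ vanish identically. The ground state of $H$ is strictly positive, so \eqref{bound} is sharp for every $K$. In particular, the bound $\lambda_k\lesssim k^{-8/3}$ fails in general for $K\ge2$.
\item For $K=1$, the hypothesis of \cite{S3,FS} corresponds to the choice $\psi''=0$. By Proposition \ref{prop:decay}, no decay assumption is needed below the double ionization energy. For $N=2$ this covers every eigenfunction, since $E<0$ by the virial theorem. The asymptotic formulas of \cite{S2,FS} come without a remainder estimate.
\item If $\psi$ has finitely many components, for instance because of spin, the same proofs apply. One adjoins to $\pi$ the spin indices of the first group, and to $\mu$ all other indices. For the density matrix summed over the particles and $K=1$, this reproduces the coefficient in \cite{FS}.
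\item Three questions are not settled here. We do not know whether $D(\psi)<\infty$ for eigenvalues at thresholds $E\ge E_{N-2}$. We do not find the optimal $\sigma$. We prove no lower bound matching Theorem \ref{thm:anti}; for $K=1$ see \cite{FS}.
\end{enumerate}
\end{remark}

As in \cite{S1}, we use that $\lambda_k=s_k(\psi)^2$, where $s_k(\psi)$ are the singular values of the integral operator with kernel $\psi(\bx,\by)$. We write $\psi=e^F\phi$ with the usual Jastrow factor, see \cite{HOS}. Hearnshaw \cite{H} observed that $e^F$ acts locally as a multiplier on the Schatten classes $\BS_p$, $p>3/4$. He estimated $\phi$ through its smoothness, which gives an exponent that deteriorates with $K$. We instead solve the equation for $\phi$ by iteration in a Schatten class. This shows that $\phi\in\BS_{3/4}$ for every $K$, so that the asymptotics is produced by the explicit factor $e^F$. The passage from estimates to asymptotics follows the perturbation scheme of Birman and Solomyak, as do \cite{S2,FS}.

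Sect.~\ref{s2} collects the tools. In Sect.~\ref{s3} we estimate the two factors of $\psi$, and in Sect.~\ref{s4} we analyse a model operator. Theorems \ref{thm:main}, \ref{thm:rem} and Proposition \ref{prop:decay} are proved in Sect.~\ref{s5}, and Theorem \ref{thm:anti} in Sect.~\ref{s6}.

The following conventions are in force.

\textit{Kernels.} A function $u(\bx,\by)$ is identified with the operator $f\mapsto\int u(\bx,\cdot)f(\bx)\,d\bx$. The symbol $\|\cdot\|$ without a subscript is the $L^2$-norm. A \emph{pair} is $\se=(i,j)$ with $i\le K$, $j\le M$, and $z_\se=x_i-y_j$.

\textit{Scales.} The letters $r,\tau,\delta,\ep,\eta,\ell$ denote numbers in $\{1,\frac12,\frac14,\dots\}$. The function $\theta$ is a smooth radial cut-off, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$.

\textit{Bounds.} The constants in $\lesssim$ do not depend on the scales, unless these have been fixed.

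\section{Ingredients of the proofs}\label{s2}

\subsection{Compact operators}
We use standard facts from \cite[Ch.~11]{BS}. Let $\|T\|_p$ be the quasi-norm in $\BS_p$; for $p\le1$ its $p$-th power is subadditive. The function $n(s,T)=\#\{k:s_k(T)>s\}$ satisfies
\begin{equation}\label{fan}
n(s+s',T+T')\le n(s,T)+n(s',T').
\end{equation}
Put
\[
\Phi(s,T)=\sum_k\min\{1,s_k(T)/s\}=\min_{T_0}\big(\rank T_0+s^{-1}\|T-T_0\|_1\big).
\]
By the second expression $\Phi$ is subadditive in $T$. By Fatou's lemma this extends to norm-convergent series. Also,
\[
n(s,T)\le\Phi(s,T)\le\min\{\rank T,\ s^{-p}\|T\|_p^p\},\qquad0<p\le1.
\]
For $l\ge1$ let $\omega_l(t)=t^{3/4}\log^{l-1}(e+t^{3/4})$, so that $\omega_l(ct)\le c^{3/4}\omega_l(t)$ for $c\le1$. We have
\begin{equation}\label{dyad}
\sum_{r_1,\dots,r_l}\min\{(r_1\cdots r_l)^{-3},\,t\,r_1\cdots r_l\}\le\sum_{m\ge0}(m+1)^{l-1}\min\{8^m,t2^{-m}\}\lesssim\omega_l(t).
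\end{equation}
Define the subadditive functional $\SG(T)=\limsup_{s\to0}\Phi(s,T)/\omega_K(1/s)$. By dominated convergence it vanishes on $\BS_{3/4}$.

\begin{lem}\label{lem:pert}
\textup{(i)} Suppose that $n(s,T_m)/\omega_K(1/s)\to A_m$ as $s\to0$, and that $A_m\to A_*$ and $\SG(T-T_m)\to0$ as $m\to\infty$. Then $n(s,T)/\omega_K(1/s)\to A_*$.

\textup{(ii)} If $s_k(T_l)\lesssim k^{-4/3}$ for $l=1,\dots,K$, and $T_1\in\BS_{3/4}$, then $\SG(T_1\otimes\dots\otimes T_K)=0$.
\end{lem}

\begin{proof}
(i) By \eqref{fan}, for $0<\vartheta<1$ all limit points of $n(s,T)/\omega_K(1/s)$ lie between the numbers $(1\pm\vartheta)^{-3/4}A_m\mp\vartheta^{-3/4}\SG(T-T_m)$. Let $m\to\infty$ and then $\vartheta\to0$.

(ii) We may assume that $K\ge2$. Each $T_l$ is a sum over $r$ of operators of rank $\lesssim r^{-3}$ and trace norm $\lesssim r$. By \eqref{dyad}, the product $T'=T_2\otimes\dots\otimes T_K$ satisfies $\Phi(s,T')\lesssim\omega_{K-1}(1/s)$. Hence $\Phi(s,T_1\otimes T')=\sum_k\Phi(s,s_k(T_1)T')\lesssim\omega_{K-1}(1/s)$.
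\end{proof}

\subsection{Classes of kernels}
We call $a=f(\bx)g(\by)$ \emph{elementary} if $f,g\in L^2$ and at least one of them is supported in a unit lattice cube. Define
\[
[u]=\inf\Big\{\sum_\nu\|a_\nu\|^{3/4}:\ u=\sum_\nu a_\nu,\ a_\nu\text{ elementary}\Big\},
\]
\[
\SN_p(u)=\sum_\CC\|u\1_\CC(\bx)\|_p^{3/4},\qquad\SL_q(u)=\sum_\CC\|u\1_\CC(\bx)\|_q^q .
\]
These functionals are subadditive for $p\ge3/4$ and $q\le1$. The Schmidt expansion of $u\1_\CC$ gives $\|u\|_{3/4}^{3/4}\le[u]\le\SN_{3/4}(u)=\SL_{3/4}(u)$.

\subsection{Separation of variables}
An \emph{$r$-bump} is a smooth function $b$ on $\R^3$, supported in $\{|z|\le r\}$, with $|\partial^\alpha b|\lesssim r^{-|\alpha|}$ for all $\alpha$. If $w$ is supported in $\{|z|\le\ep\}$ and $|\partial^\alpha w|\lesssim|z|^{m-|\alpha|}$ for all $\alpha$, then a dyadic partition of unity gives $w=\sum_{r\le\ep}r^mb_r$ with $r$-bumps $b_r$.

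\begin{lem}\label{lem:sep}
Let $P$ be a non-empty finite list of pairs, and let $b_\se$ be an $r_\se$-bump for $\se\in P$. Let $U$ be either the set of all $x$-variables occurring in $P$, or the set of all $y$-variables occurring in $P$. For $m\in U$ let $r_m$ be the least $r_\se$ among the pairs containing $m$. Then for every elementary $a$,
\[
a\prod_{\se\in P}b_\se(z_\se)=\sum_\nu c_\nu\sum_\bQ a_{\nu,\bQ},\qquad\sum_\nu|c_\nu|^{1/2}\lesssim1,\qquad\sum_\bQ\|a_{\nu,\bQ}\|\lesssim\|a\|,
\]
where $\bQ$ takes $O(\prod_{m\in U}r_m^{-3})$ values. Each $a_{\nu,\bQ}$ is the product of $a$ with a bounded function of $\bx$ and a bounded function of $\by$. On its support each $m\in U$ is confined to a cube of side $r_m$.
\end{lem}

\begin{proof}
By symmetry assume that $U$ consists of $x$-variables. Let $\bQ=(Q_i)_{i\in U}$, where $Q_i$ is a dyadic cube of side $r_i$. For $\se=(i,j)\in P$, multiply $b_\se(x-y)$ by a smooth cut-off in $x$ equal to one on $Q_i$, and expand it in a Fourier series on the doubled cube. Since $r_i\le r_\se$, we get
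\begin{equation}\label{four}
b_\se(x-y)=\sum_{n\in\Z^3}(1+|n|)^{-7}e^{\pi\mathrm i n\cdot x/r_i}\beta_{\se,Q_i,n}(y),\qquad x\in Q_i,
\end{equation}
where $|\beta_{\se,Q_i,n}|\lesssim1$, and $\beta_{\se,Q_i,n}(y)=0$ if $\dist(y,Q_i)>3r_\se$. Multiply these expansions, and let $\nu$ be the list of indices $n$. For $i\in U$ choose a pair $\se=(i,j(i))$ with $r_\se=r_i$. Then
\[
\|a_{\nu,\bQ}\|\lesssim\big\|f\,\1_{\{x_i\in Q_i,\ i\in U\}}\big\|\,\big\|g\,\1_{\{\dist(y_{j(i)},Q_i)\le3r_i,\ i\in U\}}\big\| .
\]
As $\bQ$ varies, each of these two families of sets has bounded overlap, and only $O(\prod r_i^{-3})$ of its members meet a given unit cube. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

By H\"older's inequality, it follows that
\begin{equation}\label{psum}
\sum_{\nu,\bQ}\|c_\nu a_{\nu,\bQ}\|^p\lesssim\|a\|^p\prod_{m\in U}r_m^{-3(1-p)},\qquad\tfrac12\le p\le1.
\end{equation}

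\subsection{A parametrix}\label{ss:par}
Let $\mathcal E$ be the fundamental solution of $-\Delta$ in $\R^{3N}$, and let $R$ be the convolution with $\theta(\cdot/\delta)\mathcal E$. Then
\begin{equation}\label{par}
u=R(-\Delta u)+Su,\qquad Ru=\sum_{\tau\le\delta}\tau^2J_\tau*u,
\end{equation}
where $S$ is the convolution with a $C_0^\infty$-function, $J=(\theta-\theta(2\,\cdot))\mathcal E\in C_0^\infty$ and $J_\tau=\tau^{-3N}J(\cdot/\tau)$. Expanding $J$ in a Fourier series and inserting cut-offs, we write
\begin{equation}\label{tens}
J=\sum_\nu c_\nu J_{\nu,1}\otimes\dots\otimes J_{\nu,N},\qquad\sum_\nu|c_\nu|^{1/2}<\infty,
\end{equation}
where the functions $J_{\nu,m}$ on $\R^3$ are supported in a fixed cube and bounded in $C^1$. The derivatives of $J$ have expansions of the same form. By Young's inequality, the convolution with $\tau^{-3}J_{\nu,m}(\cdot/\tau)$, restricted to functions supported in a cube of side $O(r)$, has $L^2$-norm
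\begin{equation}\label{young}
\lesssim\min\{1,(r/\tau)^{3/2}\}.
\end{equation}

\section{Preliminary estimates}\label{s3}

\subsection{The regular factor}
Let $h_\ep(z)=|z|\theta(z/\ep)$, $h=h_1$, and
\[
F=-\frac Z2\sum_{m}h(x_m)+\frac14\sum_{m<n}h(x_m-x_n)=F_1(\bx)+F_2(\by)+\frac14\sum_\se h(z_\se).
\]
The functions $F$, $\nabla F$ and $\Delta F-V$ are bounded. The function $\phi=e^{-F}\psi$ belongs to $H^1$ and solves
\[
-\Delta\phi=\CL\phi,\qquad\CL u=2\nabla F\cdot\nabla u+(|\nabla F|^2+\Delta F-V+E)u .
\]

\begin{thm}\label{thm:phi}
We have $[\phi]\lesssim D(\psi)$. If \eqref{exp} holds, then $\SL_q(\phi)<\infty$ for some $q\in(\frac35,\frac34)$.
\end{thm}

\begin{proof}
Define $p\in(\frac34,1)$ by $\kappa:=3(p^{-1}-1)=1-(2N)^{-1}$. Let $\mathcal Y\subset H^1$ be the complete space of kernels for which $\SN(u)=\sum_{|\alpha|\le1}\SN_p(\partial^\alpha u)$ is finite.

\textit{Step 1: $R\CL$ is a contraction for small $\delta$.} In $H^1$ this is clear, since the norm is $O(\delta)$. Consider $\mathcal Y$. Each coefficient of $\CL$ is a finite sum of terms $c$. Up to bounded factors depending only on $\bx$ or only on $\by$, every term has one of the forms
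\[
b(z_\se),\qquad\partial h(z_\se),\qquad\partial h(z_\se)\,\partial h(z_{\se'}).
\]
Here $b$ is bounded with all its derivatives, and $\partial$ is a first order derivative. The pairs $\se,\se'$ have a variable in common, because they come from the square of the gradient of $F$ with respect to one particle.

Let $a=f(\bx)g(\by)$ with $f$ supported in a cube $\CC$, and let $J'$ be $J$ or one of its first derivatives. For terms of the first form, the expansion \eqref{four} with $r_i=1$ and \eqref{tens} give $\|J'_\tau*(ca)\|_p\lesssim\|a\|$. For the third form write $\partial h=\sum_rb_r$, and apply Lemma \ref{lem:sep} with $U$ consisting of the common variable. By \eqref{psum}, \eqref{tens} and \eqref{young},
\[
\big\|J'_\tau*\big(b_r(z_\se)b_{r'}(z_{\se'})a\big)\big\|_p\lesssim r^{-\kappa}\min\{1,(r/\tau)^{3/2}\}\|a\|,\qquad r\le r'.
\]
The same bound holds for a single bump, which covers the second form. There are $O(\log(2/r))$ values $r'\ge r$, and $0<\kappa<3/2$. Summing over $r,r'$, we find in all cases that
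\[
\|J'_\tau*(ca)\|_p^{3/4}\lesssim\tau^{-3\kappa/4}\log(2/\tau)\,\|a\|^{3/4}.
\]
Apply this to the terms of the Schmidt expansion of $v\1_\CC$, where $v$ is $u$ or a first derivative of $u$. The result is supported in $O(1)$ cubes adjacent to $\CC$. Since $\partial^\alpha R=\sum_\tau\tau^{2-|\alpha|}(\partial^\alpha J)_\tau*$, we obtain
\[
\SN(R\CL u)\lesssim\SN(u)\sum_{\tau\le\delta}\tau^{3(1-\kappa)/4}\log(2/\tau).
\]
As $\kappa<1$, the sum tends to zero with $\delta$. Fix $\delta$ so that $R\CL$ is a contraction in $H^1$, in $\mathcal Y$, and in the analogue of $\mathcal Y$ with $\bx$ and $\by$ interchanged.

\textit{Step 2.} Let $\psi=\psi'+\psi''$ as in the definition of $D(\psi)$. By \eqref{par}, $\phi=u'+u''$, where
\[
u'=(1-R\CL)^{-1}Se^{-F}\psi',\qquad u''=(1-R\CL)^{-1}Se^{-F}\psi''.
\]
Regard kernels restricted to $\bx\in\CC$ as operators from $L^2(\R^{3M})$ to functions on $\CC$. Recall that the embedding $H^m(\CC)\subset L^2(\CC)$ has singular values $O(k^{-m/(3K)})$.

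For every $m$, the kernel $Se^{-F}\psi'$ defines a Hilbert--Schmidt operator into $H^m(\CC)$. Its norm is controlled by the $L^2$-norms of $\psi'$ over $\CC$ and the adjacent cubes. Taking $m$ large, we get $\SN(Se^{-F}\psi')\lesssim\SN_2(\psi')$. Hence $\SN(u')\lesssim\SN_2(\psi')$ by Step 1.

Therefore $u'$ defines an operator of class $\BS_p$ into $H^1(\CC)$. The embedding $H^1(\CC)\subset L^2(\CC)$ belongs to $\BS_{3N}$. By H\"older's inequality for Schatten classes,
\begin{equation}\label{q0}
\SN_{q_0}(u')\lesssim\SN(u')\lesssim\SN_2(\psi'),\qquad\frac1{q_0}=\frac1p+\frac1{3N}=\frac43+\frac1{6N}.
\end{equation}
Since $q_0<3/4$, this gives $[u']\lesssim\SN_2(\psi')$. The same argument with $\bx$ and $\by$ interchanged applies to $u''$, and so $[\phi]\lesssim D(\psi)$.

Under \eqref{exp} take $\psi''=0$. Then the numbers $\|\phi\1_\CC\|_{q_0}$ are bounded by \eqref{q0}, while $\|\phi\1_\CC\|_2$ decays exponentially. By H\"older's inequality, $\|\phi\1_\CC\|_q$ decays exponentially for every $q\in(q_0,\frac34)$.
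\end{proof}

\subsection{The singular factor}
Put
\[
w=e^{h_\ep/4}-1,\qquad w_P=\prod_{\se\in P}w(z_\se),\qquad u_\ep=\psi\prod_\se e^{-h_\ep(z_\se)/4}.
\]
Then $w=\sum_{r\le\ep}rb_r$, and
\begin{equation}\label{expand}
\psi=\sum_Pw_Pu_\ep,
\end{equation}
where $P$ runs over all sets of pairs, including the empty one.

The function $u_\ep$ is the product of $e^{F_1+F_2}\phi$ and the $KM$ factors $e^{(h-h_\ep)(z_\se)/4}$. Each of these has the form $1+\sum_{r\ge\ep}r\tilde b_r(z_\se)$ with $r$-bumps $\tilde b_r$. By \eqref{psum}, multiplication by $r\tilde b_r(z_\se)$ increases $[\,\cdot\,]$ by a bounded factor, and $\SL_q$ by a factor $\lesssim r^{4q-3}\le r^{-1}$. Therefore
\begin{equation}\label{ueps}
[u_\ep]\lesssim\log^{KM}(2/\ep)\,[\phi],\qquad\SL_q(u_\ep)\lesssim\ep^{-KM}\SL_q(\phi).
\end{equation}

\begin{lem}\label{lem:graph}
Suppose that $P\ne\varnothing$ involves exactly $l$ of the $x$-variables, or exactly $l$ of the $y$-variables. Then
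\[
\Phi(s,w_Pu)\lesssim\ep^{\frac34(|P|-l)}\,\omega_l\big([u]^{4/3}/s\big).
\]
\end{lem}

\begin{proof}
Let $U$ be the set of these $l$ variables, and let $a$ be elementary. Expand every factor of $w_P$ into bumps and apply Lemma \ref{lem:sep}:
\[
\Phi(s,w_Pa)\lesssim\sum_\nu\sum_{(r_\se),\,r_\se\le\ep}\min\Big\{\prod_{m\in U}r_m^{-3},\ \frac{|c_\nu|\,\|a\|}s\prod_{\se\in P}r_\se\Big\}.
\]
Split the sum according to which pair attains the minimum $r_m$, for each $m\in U$. These $l$ pairs are distinct, since each pair contains only one element of $U$. Summing over their scales by \eqref{dyad}, we get at most a constant times $(|c_\nu|\prod'r_\se)^{3/4}\omega_l(\|a\|/s)$, where $\prod'$ is over the other $|P|-l$ pairs. The remaining sums give $\ep^{\frac34(|P|-l)}\omega_l(\|a\|/s)$. Finally, if $u=\sum a_\nu$ and $t=\sum\|a_\nu\|^{3/4}$, then $\sum\omega_l(\|a_\nu\|/s)\le\omega_l(t^{4/3}/s)$.
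\end{proof}

The leading part of \eqref{expand} is $\CM u_\ep$, where
\[
\CM u=u\sum_\mu\prod_{i=1}^Kw(x_i-y_{\mu(i)})
\]
and the sum is over injective $\mu$. Indeed, consider any other non-empty $P$. If $|P|\le K$, then $P$ involves fewer than $K$ variables of one of the two groups, and $\SG(w_Pu_\ep)=0$ by Lemma \ref{lem:graph}. If $|P|>K$, the lemma applied to the $x$-variables gives a factor $\ep^{3/4}$. Also $\SG(u_\ep)=0$. Thus
\begin{equation}\label{reduce}
\SG(\CM u)\lesssim[u],\qquad\SG(\psi-\CM u_\ep)\lesssim\ep^{3/4}\log^{KM}(2/\ep)\,[\phi].
\end{equation}

\section{The model operator}\label{s4}

\begin{thm}\label{thm:model}
Fix $\ep$. If $u$ is continuous and $[u]<\infty$, then $I(u)<\infty$ and
\begin{equation}\label{model}
\lim_{s\to0}\frac{n(s,\CM u)}{\omega_K(1/s)}=\frac{c_0^K}{K!\,(K-1)!}\,I(u).
\end{equation}
\end{thm}

\subsection{One pair}
Let $\eta\le\ep$, and let $Q,Q'\subset\R^3$ be dyadic cubes of side $\eta$. For $n\in\Z^3$ put $\chi_{Q,n}(x)=\eta^{-3/2}e^{2\pi\mathrm in\cdot x/\eta}\1_Q(x)$, and define
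\[
T_Q(x,y)=\sum_{n\ne0}t_n\overline{\chi_{Q,n}(x)}\chi_{Q,n}(y),\qquad t_n=-2\pi|2\pi n/\eta|^{-4}.
\]
Counting lattice points in a ball, we get
\begin{equation}\label{ball}
\#\{n\ne0:|t_n|^{-3/4}<t\}=c_0\eta^3t+O(\eta^2t^{2/3}),\qquad t>0.
\end{equation}

\begin{lem}\label{lem:block}
The kernel $Y_{QQ'}=\1_Q(x)w(x-y)\1_{Q'}(y)-\delta_{QQ'}T_Q$ satisfies $\Phi(s,Y_{QQ'})\lesssim\eta^{-3}s^{-3/5}$. In particular, $Y_{QQ'}\in\BS_{3/4}$.
\end{lem}

\begin{proof}
If $Q\ne Q'$, the cubes are separated by a plane parallel to their faces. Hence $b_r(x-y)$ vanishes on $Q\times Q'$ unless $x$ lies in one of $O(r^{-2})$ dyadic cubes of side $r$. By \eqref{four}, the term $rb_r$ of $w$ is a series, with coefficients $(1+|n|)^{-7}$, of operators of rank $\lesssim r^{-2}$ and trace norm $\lesssim r\cdot r^3\cdot r^{-2}$. Since $\min\{r^{-2},t\}\le r^{-4/5}t^{3/5}$, we get $\Phi(s,Y_{QQ'})\lesssim\sum_rr^{2/5}s^{-3/5}\lesssim s^{-3/5}$.

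On $Q\times Q$, the kernel $w(x-y)$ differs from $\sum_{m\in\Z^3}w(x-y+\eta m)$ by $O(\eta^{-3})$ translates of the kernels just considered. The periodized kernel has eigenfunctions $\chi_{Q,n}$ and eigenvalues $\hat w(2\pi n/\eta)$, where $\hat w(\xi)=\int e^{-\mathrm i\xi\cdot z}w(z)dz$. The Fourier transform of $|z|/4$ equals $-2\pi|\xi|^{-4}$ for $\xi\ne0$. Moreover, $|\partial^\alpha(w-|z|/4)|\lesssim\ep^{-1}|z|^{2-|\alpha|}$ for all $z\ne0$. A dyadic decomposition then gives $|\hat w(\xi)+2\pi|\xi|^{-4}|\lesssim\ep^{-1}|\xi|^{-5}$. Thus the periodized kernel differs from $T_Q$ by an operator with eigenvalues $O((1+|n|)^{-5})$, for which $\Phi\lesssim s^{-3/5}$.
\end{proof}

\subsection{Step functions}\label{ss:step}
Call $v$ \emph{simple} if it is a finite linear combination of indicators of products $\prod_iQ_i\times\prod_jQ_j'$ of dyadic cubes of one side $\eta\le\ep$, with $Q_1,\dots,Q_K$ distinct. For such $v$ define
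\[
\CM_0v=v\sum_\mu\prod_{i=1}^KT(x_i,y_{\mu(i)}),\qquad T=\sum_QT_Q .
\]
The difference $\CM v-\CM_0v$ is a finite sum of tensor products. Each consists of a rank one operator and $K$ factors $T_Q$ or $Y_{QQ'}$, at least one of them of the latter kind. By Lemmas \ref{lem:block} and \ref{lem:pert}(ii), $\SG(\CM v-\CM_0v)=0$.

The operator $\CM_0v$ can be diagonalized exactly. Order each $K$-element set of cubes once and for all as $Q_1,\dots,Q_K$, and let $n_1,\dots,n_K\ne0$. The functions $\prod_l\chi_{Q_l,n_l}(x_{\pi(l)})$, for all such data and all $\pi$, are orthonormal, and $\CM_0v$ vanishes on their orthogonal complement. It maps such a function to
\[
t_{n_1}\cdots t_{n_K}\sum_\mu v_{\pi,\mu}(X,\by')\prod_l\chi_{Q_l,n_l}(y_{\mu(l)}),\qquad X\in Q_1\times\dots\times Q_K .
\]
Here $v_{\pi,\mu}(X,\cdot)$ is a step function. The functions $\chi_{Q,n}$, $n\ne0$, are orthogonal to each other and to all step functions of step $\eta$. Hence the terms with different $(\{Q_l\},(n_l),\mu)$ are orthogonal. Consequently the singular values of $\CM_0v$ are the numbers
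\begin{equation}\label{sv}
|t_{n_1}\cdots t_{n_K}|\,\beta^{1/2},
\end{equation}
where $\beta$ runs over the eigenvalues of $B_v(X)$, with one point $X$ for each set $\{Q_l\}$.

From \eqref{ball}, induction on $K$ and partial summation give
\[
\#\{(n_l):|t_{n_1}\cdots t_{n_K}|^{-3/4}<t\}\sim\frac{(c_0\eta^3)^K}{(K-1)!}\,t\log^{K-1}t,\qquad t\to\infty.
\]
This is the familiar count for tensor products, cf.\ \cite{KNN}. Take $t=\beta^{3/8}s^{-3/4}$ and sum over $\beta$ and $\{Q_l\}$. The spectrum of $B_v(X)$ does not change under permutations of $X_1,\dots,X_K$, so the sum of $\eta^{3K}\beta^{3/8}$ equals $I(v)/K!$. By Lemma \ref{lem:pert}(i), this proves \eqref{model} for simple functions.

\subsection{Proof of Theorem \ref{thm:model}}
The number $\tr B_u(X)^{3/8}$ is $\|\cdot\|_{3/4}^{3/4}$ of the operator from $\mathbb C^{K!}$ to $\bigoplus_\mu L^2(d\by')$ with entries $u_{\pi,\mu}(X,\cdot)$. Hence $I$ is subadditive, and it is comparable to
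\begin{equation}\label{Itilde}
\tilde I(u)=\sum_{\pi,\mu}\int\|u_{\pi,\mu}(X,\cdot)\|^{3/4}dX .
\end{equation}
For an elementary kernel $a$ the variable $X$ is confined to a unit cube. The H\"older and Cauchy--Schwarz inequalities then give $\tilde I(a)\lesssim\|a\|^{3/4}$.

Let $\Pi_\eta$ average a kernel over the dyadic cubes of side $\eta$, and then set it to zero outside $[-\eta^{-1},\eta^{-1})^{3N}$ and on the cubes where two $Q_i$ coincide. This is a tensor product of two orthogonal projections. They converge strongly to the identity as $\eta\to0$ and commute with the indicators of unit lattice cubes. Thus $\Pi_\eta$ preserves elementary kernels, and $[u-\Pi_\eta u]\to0$ by dominated convergence.

If $v=\sum a_\nu$ is simple, then $v=\sum\Pi_\eta a_\nu$ pointwise for small $\eta$, and so $\tilde I(v)\lesssim[v]$. Since $u$ is continuous, $\Pi_{\eta'}u\to u$ as $\eta'\to0$ at every point with distinct $x_1,\dots,x_K$. Fatou's lemma, applied to the simple functions $\Pi_{\eta'}u-\Pi_\eta u$, yields
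\begin{equation}\label{Iapprox}
I(u-\Pi_\eta u)\lesssim[u-\Pi_\eta u].
\end{equation}
Therefore $I(u)<\infty$ and $I(\Pi_\eta u)\to I(u)$. By \eqref{reduce}, $\SG(\CM u-\CM\Pi_\eta u)\to0$. Now \eqref{model} follows from Lemma \ref{lem:pert}(i). \qed

\section{Proof of Theorems \ref{thm:main}, \ref{thm:rem} and Proposition \ref{prop:decay}}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Use \eqref{expand} with $\ep=1$. Every $P$ involves at most $K$ of the $x$-variables, and $[u_1]\lesssim D(\psi)$ by Theorem \ref{thm:phi}. Lemma \ref{lem:graph} gives $n(s,\psi)\lesssim\omega_K(D(\psi)^{4/3}/s)$. Since $\lambda_k=s_k(\psi)^2$, this implies \eqref{bound}.

Theorem \ref{thm:model} applies to $u_\ep$. Pointwise, $|\psi|\lesssim|u_1|$ and $|u_\ep-\psi|\lesssim\ep|\psi|$. By \eqref{Itilde}, $I(\psi)<\infty$ and
\begin{equation}\label{Ieps}
|I(u_\ep)-I(\psi)|\lesssim\ep^{3/4}.
\end{equation}
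Now \eqref{reduce} and Lemma \ref{lem:pert}(i) show that $n(s,\psi)/\omega_K(1/s)\to A$ as $s\to0$. Inverting this relation gives \eqref{asymp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
Here $K=1$ and $s\le1$. The letters $c,C$ denote positive constants independent of $\ep$ and $s$, and $q$ is as in Theorem \ref{thm:phi}.

Put $v=\Pi_\eta u_\ep$. The functions $u_\ep$ are bounded in $H^1$ and satisfy \eqref{exp} uniformly in $\ep$, so $\|u_\ep-v\|\lesssim\eta$. By \eqref{ueps}, $\SL_q(u_\ep-v)\lesssim\ep^{-M}$. H\"older's inequality, applied to the singular values of all the pieces $(u_\ep-v)\1_\CC$, gives $[u_\ep-v]\lesssim\ep^{-M}\eta^c$. Take $\eta=\ep^m$ with a fixed integer $m$ so large that $[u_\ep-v]\lesssim\ep$. Then $|c_0I(v)-A|\lesssim\ep^{3/4}$ by \eqref{Iapprox} and \eqref{Ieps}.

By \eqref{expand}, Lemma \ref{lem:graph} and \eqref{ueps},
\[
\Phi(s,\psi-\CM v)\lesssim\big(\ep^{3/4}[u_\ep]+[u_\ep-v]\big)s^{-3/4}+\SL_q(u_\ep)s^{-q}.
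\]
The function $v$ is a combination of $O(\ep^{-C})$ indicators with bounded coefficients. Hence Lemma \ref{lem:block}, \eqref{sv} and \eqref{ball} give
\begin{gather*}
\Phi(s,\psi-\CM_0v)\lesssim\ep^{1/2}s^{-3/4}+\ep^{-C}s^{-q},\\
n(s,\CM_0v)=\big(A+O(\ep^{3/4})\big)s^{-3/4}+O(\ep^{-C}s^{-1/2}).
\end{gather*}
For $\vartheta=\ep^{2/7}$, the inequality \eqref{fan} places $n(s,\psi)$ between the numbers
\[
n((1\pm\vartheta)s,\CM_0v)\mp\Phi(\vartheta s,\psi-\CM_0v).
\]
Thus $s^{3/4}n(s,\psi)=A+O(\ep^{2/7}+\ep^{-C}s^{3/4-q})$ for small $\ep$. Choosing $\ep$ comparable to a small power of $s$, we get $s^{3/4}n(s,\psi)=A+O(s^c)$. Therefore $k\,s_k(\psi)^{3/4}=A+O(s_k(\psi)^c)$, and the theorem follows from \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
We use Agmon's method \cite{A}. Let $\varrho$ be the second largest of the numbers $|x_1|,\dots,|x_N|$, so that $|\nabla\varrho|\le1$. For large $L$ choose smooth functions on $\R^3$ with $\chi_0^2+\chi_1^2=1$ and $|\nabla\chi_0|+|\nabla\chi_1|\lesssim L^{-1}$, such that $\chi_1=0$ for $|x|\le L/2$ and $\chi_0=0$ for $|x|\ge L$. Apply the IMS localization formula with the products of these functions over all particles.

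If $v\in H^1$ is supported in $\{\varrho\ge L\}$, only the products with at least two factors $\chi_1$ contribute. Drop the kinetic energy and the repulsion of the corresponding particles. Since $E_n$ is non-increasing in $n$, we get
\[
\langle v,(H-E)v\rangle\ge(E_{N-2}-E-CL^{-1})\|v\|^2\ge c\|v\|^2,\qquad c>0,
\]
for a fixed large $L$. Take $v=\zeta\psi$ with $\zeta=(1-\theta(\varrho/2L))e^{b\min\{\varrho,t\}}$, where $b>0$ and $2b^2<c$. The left-hand side equals $\||\nabla\zeta|\psi\|^2\le2b^2\|v\|^2+C$, with $C$ independent of $t$. Letting $t\to\infty$, we find that $e^{b\varrho}\psi\in L^2$.

Let $\psi'$ be the restriction of $\psi$ to the set where $\max_{i\le K}|x_i|\le\max_j|y_j|$, and let $\psi''=\psi-\psi'$. Then $|\bx|\lesssim\varrho$ where $\psi'\ne0$, and $|\by|\lesssim\varrho$ where $\psi''\ne0$. So both series in $D(\psi)$ converge.
\end{proof}

\section{Proof of Theorem \ref{thm:anti}}\label{s6}

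We now iterate the equation for $\psi$ itself, keeping track of a separate length scale for every particle. The use of mixed first derivatives together with Hardy's inequality is borrowed from Yserentant \cite{Y}.

\subsection{A modified equation}
Write $|z|^{-1}=W(z)+\sum_{r\le\delta}r^{-1}b_r(z)$, where $|\partial^\alpha W|\lesssim\delta^{-1-|\alpha|}$. For each $r$ let $\zeta_Q$ be a smooth partition of unity obtained by scaling, indexed by the dyadic cubes $Q$ of side $r$ and supported in the doubled cubes $2Q$. For $\se=(i,j)$ let $\mathbb E_Q$ be the average over $(x_i,y_j)\in5Q\times5Q$, and put
\[
W_{\se,r}u=r^{-1}b_r(z_\se)\sum_Q\zeta_Q(x_i)\,(u-\mathbb E_Qu).
\]
By antisymmetry $\mathbb E_Q\psi=0$. So replacing every term $r^{-1}b_r(z_\se)$ of $V$ by $W_{\se,r}$ gives an operator $\tilde V$ with $\tilde V\psi=V\psi$. By \eqref{par}, $\psi=S\psi+\CK\psi$ with $\CK=R(E-\tilde V)$.

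By \eqref{young}, the $L^2$-norm of $J_\tau*W_{\se,r}$ is $\lesssim r^{-1}\min\{1,(r/\tau)^{3/2}\}$. The same holds for the dyadic pieces of the other Coulomb terms. Hence $\CK$ has norm $O(\delta)$ in $L^2$, and for small $\delta$,
\begin{equation}\label{neumann}
\psi=\sum_{n\ge0}\CK^nS\psi .
\end{equation}

\subsection{Kernels with prescribed scales}
Let $\bl=(\ell_1,\dots,\ell_N)$ with $\ell_m\le\delta$. A kernel $a=f(\bx)g(\by)$ has \emph{type} $\bl$ if it is supported in a product of cubes of sides $\ell_m$ and
\[
\|a\|_\bl=\Big\|\prod_{m=1}^N(1-\ell_m^2\Delta_m)^{1/2}a\Big\|<\infty .
\]
This norm is equivalent to the sum of the $L^2$-norms of $\prod_{m\in\Lambda}(\ell_m\nabla_m)a$ over all sets $\Lambda$ of particles. If the sides are only $O(\ell_m)$, a smooth partition of unity splits $a$ into $O(1)$ kernels of type $\bl$ with norms $\lesssim\|a\|_\bl$. We do this without comment.

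For $p\in\{\frac47,\frac23\}$ the \emph{mass} of $a$ is $\|a\|_\bl^p(\ell_1\cdots\ell_K)^{3-5p}$. The \emph{size} of a countable family of such kernels is the supremum, over $(\ell_1,\dots,\ell_K)$, of the total mass of the members with these first $K$ scales.

\begin{lem}\label{lem:size}
There is a rule, independent of $p$, that writes $\CK a$ as a sum of kernels of various types, and that multiplies the size of any family by at most $C\delta^{1/7}$.
\end{lem}

\begin{proof}
We bound the ratio of output mass to input mass, uniformly in the scales of the $y$-variables. We then sum this bound over $\tau$, $r$ and the old scales $\ell_1,\dots,\ell_K$, with the new scales $\ell'_1,\dots,\ell'_K$ fixed. Expansions of the form \eqref{tens} contribute only constant factors, since $p\ge1/2$.

By \eqref{tens} and \eqref{young}, convolution with $J_\tau$ changes the scales to $\ell_m'=\max\{\ell_m,\tau\}$ and multiplies the norm by at most
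\begin{equation}\label{smooth}
C\prod_m(\ell_m/\ell'_m)^{3/2}.
\end{equation}
Here $\nabla_m$ is placed on $J_\tau$ if $\ell_m<\tau$, and on $a$ otherwise. Call $m\le K$ \emph{passive} in an estimate if $\ell'_m=\max\{\ell_m,\tau\}$ and the bound for the norm contains the factor $(\ell_m/\ell_m')^{1/2}$. A passive variable contributes $(\ell_m/\ell'_m)^{11p/2-3}$ to the mass ratio. The exponent is positive, so the sum over $\ell_m$ is $O(1)$.

\textit{Terms other than $W_{\se,r}$.} We claim that for each such term $V'$ of $E-\tilde V$, the map $a\mapsto\tau^2J_\tau*(V'a)$ multiplies the norm by at most $C\tau^{1/4}\prod_m(\ell_m/\ell_m')^{1/2}$. All variables are then passive, and the size is multiplied by $C\sum_{\tau\le\delta}\tau^{p/4}\lesssim\delta^{1/7}$.

For $E$ and $W(z_\se)$ the claim follows from \eqref{smooth}, after separating the variables in $W$ on the support of $a$, because $\tau^2/\delta\le\tau$. Next let $V'=|z|^{-1}$, where $z=x_m-x_n$ joins two particles of the same group and $\ell_m\le\ell_n$. The other variables are treated as in \eqref{smooth}.

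Suppose first that $\ell_m\le\tau$, or that the term of the norm being estimated contains at most one of $\nabla_m,\nabla_n$. Place these derivatives on $J_\tau$, at a cost $\ell_n'/\tau$, and use Hardy's inequality in $x_n$, at a cost $2/\ell_n$. With \eqref{smooth} this gives the factor $C\tau(\ell_n'/\ell_n)\prod_l(\ell_l/\ell'_l)^{3/2}$, which suffices. The nuclear terms are handled in the same way.

In the remaining case $\tau<\ell_m\le\ell_n$ and both derivatives occur. Place $\nabla_n$ on $J_\tau$ and $\nabla_m$ on $|z|^{-1}a$. By Hardy's inequality the term $|z|^{-1}\nabla_ma$ gives the factor $C\tau$. For the term of size $|z|^{-2}|a|$, note that by \eqref{young} the convolution composed with $|z|^{-3/4}$ has norm $O(\tau^{-3/4})$. Moreover,
\[
\big\||z|^{-5/4}a\big\|\lesssim\big\|(1-\Delta_m)^{1/2}(1-\Delta_n)^{1/2}a\big\| .
\]
Indeed, $|z|^{-5/2}$ is locally integrable, and the right-hand side controls the $L^2$-norm of $a$ on every plane $z=\mathrm{const}$. The latter follows from the Cauchy--Schwarz inequality for the Fourier transform, since $\int(1+|\xi|^2)^{-1}(1+|\xi'-\xi|^2)^{-1}d\xi\lesssim1$ in $\R^3$. The resulting factor is $C\tau^{2-1-3/4}$, which proves the claim.

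\textit{The terms $W_{\se,r}$.} Let $\ell$ and $\tilde\ell$ be the scales of $x_i$ and $y_j$. All other $x$-variables will be passive. As in \eqref{tens}, expand $\zeta_Q(x)b_r(x-y)$ into products of functions supported in $5Q$, which are $O(1)$ and have gradients $O(r^{-1})$.

\textit{Case $r\le\ell$.} Suppose also that $r\le\tilde\ell$, and put $\ell_*=\min\{\ell,\tilde\ell\}$. Denoting by bars the averages over $5Q$, write $a-\mathbb E_Qa=(f-\bar f)g+\bar f(g-\bar g)$. We assign the new scale $r$ to $x_i$ and $y_j$. Poincar\'e's inequality gains a factor $r/\ell_*$, and only $O((\ell_*/r)^3)$ cubes contribute. By the Cauchy--Schwarz and H\"older inequalities, the $p$-th powers of the norms of the resulting kernels sum to at most
\[
Cr^{-p}(r/\ell_*)^p(\ell_*/r)^{3(1-p)}\|a\|_\bl^p\le Cr^{-p}(\ell/r)^{3-4p}\|a\|_\bl^p .
\]
If $\tilde\ell<r$, then only $O(1)$ cubes contribute. Treating $a$ and $\mathbb E_Qa$ separately, we get the same final bound, with the $y_j$-scales $\tilde\ell$ and $r$ respectively. In both situations $W_{\se,r}$ multiplies the mass by at most $Cr^{-2p}\ell^p$.

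Now both variables have scales at most $r$. By \eqref{smooth}, the operator $\tau^2J_\tau*$ multiplies the mass by at most $C\tau^{2p}\min\{1,(r/\tau)^{8p-3}\}$. The total ratio is thus
\begin{equation}\label{ratio}
\lesssim\ell^p\min\{(\tau/r)^{2p},(r/\tau)^{6p-3}\}.
\end{equation}
The new scale of $x_i$ is $\max\{r,\tau\}$. With it fixed, the sum of \eqref{ratio} over $r$, $\tau$ and $\ell\le\delta$ is $O(\delta^p)$.

\textit{Case $r>\ell$.} Only $O(1)$ cubes contribute. The part containing $\mathbb E_Qa$ has scale $r$ in both variables and norm $\lesssim r^{-1}(\ell/r)^{3/2}\|a\|_\bl$. This leads to \eqref{ratio} with $\ell^p$ replaced by $r^p(\ell/r)^{13p/2-3}$, and the sum is again $O(\delta^p)$.

The part containing $a$ keeps the scale $\ell$ in $x_i$, has scale $\min\{r,\tilde\ell\}$ in $y_j$, and has norm $\lesssim r^{-1}\|a\|_\bl$. After $\tau^2J_\tau*$ is applied, $x_i$ is passive too, and the remaining factor in the norm is $\tau^2r^{-1}\min\{1,(r/\tau)^{3/2}\}$. Its $p$-th powers sum over $r$ and $\tau\le\delta$ to $O(\delta^p)$.
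\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Fix $\delta$ so small that \eqref{neumann} holds and $C\delta^{1/7}\le1/2$ in Lemma \ref{lem:size}. By \eqref{exp}, the function $S\psi$ and all its derivatives decay exponentially. A partition of unity and Fourier expansions write it as a sum of kernels of type $(\delta,\dots,\delta)$ with $\sum\|a\|_\bl^{1/2}<\infty$. By \eqref{neumann} and Lemma \ref{lem:size}, $\psi$ is the sum of one family whose size is finite for both values of $p$. The sum converges absolutely in $L^2$, as one sees by taking $p=2/3$.

Group the members according to $(\ell_1,\dots,\ell_K)$, and put $\rho=\ell_1\cdots\ell_K$. Each member has rank one and $\|a\|\le\|a\|_\bl$. Hence each group contributes at most $Cs^{-p}\rho^{5p-3}$ to $\Phi(s,\psi)$, for both values of $p$. Since $\frac47<\frac35<\frac23$, we get for $s\le1/2$
\[
n(s,\psi)\lesssim s^{-3/5}\sum_{\ell_1,\dots,\ell_K}\min_p\,(\rho^5/s)^{p-3/5}\lesssim s^{-3/5}\log^{K-1}(1/s).
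\]
Therefore $s_k(\psi)\lesssim(k^{-1}\log^{K-1}(k+1))^{5/3}$, and it remains to square this bound.
\end{proof}

\end{document}
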